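\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title{Almost complete intersections of codimension three which fail the Weak Lefschetz Property are cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13E10, 13D40, 14F06, 14J60}
\keywords{Almost complete intersections, Weak Lefschetz Property, Artinian reductions, syzygy bundles, Grauert--M\"ulich theorem}

\newcommand{\pp}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
An Artinian almost complete intersection of codimension $3$ may fail the Weak Lefschetz Property, although its Hilbert function never forces it to. We prove that, in characteristic zero, this failure is confined to three variables. If four forms generate an ideal of height at least $3$ whose restriction to a general plane fails the Weak Lefschetz Property, then the ideal is generated by polynomials in three linear forms. In particular, the general Artinian reduction of every reduced almost complete intersection of codimension $3$ has the Weak Lefschetz Property. The proof rests on a description of the rank $3$ reflexive sheaves on $\pp^3$ which attain the Grauert--M\"ulich--Spindler bound.
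\end{abstract}

\maketitle

\section*{Introduction}

An Artinian standard graded algebra has the Weak Lefschetz Property (WLP) when multiplication by a general linear form has maximal rank in each degree. In characteristic zero, T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe established it for complete intersections of codimension $3$ in \cite{HMNW}. The same question for almost complete intersections, raised in \cite{MM}, was answered in the negative by H.~Brenner and A.~Kaid \cite{BK}, with the ideal $(x^3,y^3,z^3,xyz)$. Much of the later work concerns monomial ideals, where the answer depends on the arithmetic of the exponents and is still incomplete (see \cite{MMN}, \cite{CN2}, \cite{BV}).

Two results suggest that these failures are exceptional. A.~Ragusa and G.~Zappal\`a proved in \cite{RZ} that the Hilbert function of an Artinian almost complete intersection of codimension $3$ is always that of some algebra with the WLP. D.~Cook~II and U.~Nagel, in \cite{CN1}, lifted the ideals $(x^t,y^t,z^t,xyz)$ to sets of points of $\pp^3$ and found that the general Artinian reductions of these sets do have the WLP (see also \cite{MMN}, Section 5). Reducedness alone does not explain this, since there are reduced level sets of points of $\pp^3$, even of type two, all of whose Artinian reductions fail the WLP \cite{BZ}.

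Here we show that the behaviour found by Cook and Nagel in one family is the general rule. Theorem \ref{MT} says that an ideal of height at least $3$ generated by four forms, in any number of variables, has the WLP on a general plane unless it is extended from three variables. No assumption is made on the degrees or on the generality of the forms. Thus, for every reduced almost complete intersection of codimension $3$, the numerical statement of \cite{RZ} can be replaced by the WLP itself. The bound of four generators is sharp. The theorem does not classify the exceptions in three variables, and Example \ref{isog} shows that they are not all monomial.

The starting point of the proof is the standard construction behind the Grauert--M\"ulich theorem (see \cite{OSS}, and \cite{EHV} for restriction theorems in rank $3$). A failure of the WLP attaches a rational plane curve to a general point of $\pp^3$. We use the flexes and cusps of these curves to show that either they are conics, or the whole configuration is very rigid.

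Section $1$ fixes the terminology and recalls the classical results that we need. In Section $2$ we prove the main theorem and draw its consequences, assuming a claim on reflexive sheaves of rank $3$. That claim is proved in Section $3$.

\section{Notation and preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic zero, $S=k[x_1,\dots,x_n]$ with $n\ge3$, and $R=k[x_1,x_2,x_3]$. Ideals are homogeneous and proper. An {\em almost complete intersection} of codimension $3$ is a perfect ideal of height $3$ with exactly four minimal generators.

If $I\subset S$ has height at least $3$, its {\em general plane section} is the Artinian algebra
$$A_I:=S/(I+(\ell_1,\dots,\ell_{n-3})),$$
where the $\ell_i$ are general linear forms. The Hilbert functions of $A_I$ and of its quotient by one more general linear form do not depend on the choices, so it makes sense to ask whether $A_I$ has the WLP. When $I$ is perfect of height $3$, $A_I$ is the general Artinian reduction of $S/I$.

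\begin{dfn}
An ideal of $S$ is {\em conical} if it is generated by elements of $k[l_1,l_2,l_3]$, for some linear forms $l_1,l_2,l_3$.
\end{dfn}

Semistability is meant in the sense of slopes. By the Grauert--M\"ulich--Spindler theorem, the splitting type $a_1\ge\dots\ge a_r$ of a semistable torsion free sheaf on a general line satisfies $a_i-a_{i+1}\le1$ (\cite{OSS}, Chapter II, Section 2). Together with Theorems 2.2 and 3.3 of \cite{BK}, this gives the following statement.

\begin{prp}[Brenner--Kaid]\label{bk}
Let $g_1,\dots,g_4\in R$ be forms of degrees $d_1,\dots,d_4$ such that $R/(g_1,\dots,g_4)$ is Artinian and fails the WLP. Then $d:=(d_1+\dots+d_4)/3$ is an integer, and the bundle
$$\ker\Big(\bigoplus\oo_{\pp^2}(d-d_i)\xrightarrow{(g_i)}\oo_{\pp^2}(d)\Big)$$
is semistable, with splitting type $(1,0,-1)$ on a general line.
\end{prp}

\begin{dfn}
A reflexive sheaf of rank $3$ on $\pp^3$ is {\em extremal} if it is semistable and has splitting type $(1,0,-1)$ on a general line.
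\end{dfn}

\begin{rem}\label{stab}
Let $E$ be extremal. Then $E$ is locally free outside a finite set, $c_1(E)=0$, and $E^*$ is extremal. Moreover $E$ is stable. Indeed, a proper nonzero saturated subsheaf with $c_1=0$ and its quotient would be semistable of rank at most $2$. They would be trivial on a general line, and so would $E$. In particular $H^0(E)=0$.
\end{rem}

We need three classical facts. A {\em net} of degree $e$ is a $3$-dimensional space of binary forms of degree $e$. Its Wronskian is a nonzero form of degree $3(e-2)$, defined up to a scalar. For item 2) below compare \cite{EH}.

\begin{lem}\label{wr}
\begin{itemize}
\item[1)] The Wronskian of a base point free net of degree $e\ge3$ has at least two distinct zeros.
\item[2)] Only finitely many nets of degree $e$ have a given Wronskian.
\end{itemize}
\end{lem}
\begin{proof}
1) At a point with vanishing sequence $0<a<b\le e$, the Wronskian has order $a+b-3\le2(e-2)<3(e-2)$.

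2) The Wronskian defines a morphism from the Grassmannian of nets to a projective space. It is linear in the Pl\"ucker coordinates, hence finite.
\end{proof}

Write $\pp^3=\pp(V)$, and let $\widehat X\subseteq V$ be the vector space corresponding to a linear subspace $X$. Let $G$ be the Grassmannian of lines, so that $T_LG=\Hom(\widehat L,V/\widehat L)$. For $x\in\pp^3$, let $G_x\cong\pp^2$ be the set of lines through $x$. We set $K=k(\pp^3)$ and denote by $\xi\in\pp^3(\overline K)$ the geometric generic point.

\begin{lem}\label{mon}
Let $\Lambda$ be a reduced curve in the dual space $\check\pp^3$. The group $\operatorname{Gal}(\overline K/K)$, acting on the planes of $\Lambda$ through $\xi$, induces the transposition of any two planes which belong to the same component of $\Lambda$.
\end{lem}
\begin{proof}
These planes form the generic hyperplane section of $\Lambda$. On each component the group acts as the full symmetric group and, if the degree is at least $2$, a general tangent hyperplane gives a transposition (\cite{ACGH}, Chapter III, Section 1). By biduality, such a hyperplane misses the singular points of $\Lambda$ and is transverse to the other components. So this transposition fixes the points of the other components, and its conjugates are the required ones.
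\end{proof}

The last fact is a form of Cayley's description of coisotropic line complexes (see \cite{GKZ}, Chapter 4, Section 3).

\begin{lem}\label{cay}
Let $\Gamma\subset G$ be an irreducible hypersurface. Suppose that for a general $L\in\Gamma$ there is a plane $\Pi\supset L$ with $\Hom(\widehat L,\widehat\Pi/\widehat L)\subset T_L\Gamma$. Then either $\Gamma\cap G_x$ is irreducible for a general $x$, or $\Gamma$ is the set of lines lying in the planes of an irreducible curve $\Lambda\subset\check\pp^3$.
\end{lem}
\begin{proof}
By the hypothesis, $T_L\Gamma=\{\phi\mid\phi(\widehat p)\subseteq\widehat\Pi/\widehat L\}$ for some point $p\in L$, and this hyperplane determines the flag $(p,\Pi)$. Let $\Phi$ be the closure of the set of these flags. If $\eta$ is an equation of $\Pi$, then $\eta(dp)=0$ along $\Phi$. So $\Phi$ is tangent to the contact structure of the $5$-dimensional point-plane flag variety, and $\dim\Phi\le2$. The lines with a given flag lie in the pencil $\{L\mid p\in L\subset\Pi\}$. Hence $\dim\Phi=2$ and $\Gamma$ is the union of these pencils, for $(p,\Pi)\in\Phi$.

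Let $\Lambda$ be the image of $\Phi$ in $\check\pp^3$. If $\dim\Lambda\le1$, a dimension count gives the second alternative. If $\dim\Lambda=2$, then $\{(p,\Pi)\in\Phi\mid x\in\Pi\}$ is irreducible for a general $x$, by Bertini's theorem. Its image under $(p,\Pi)\mapsto\overline{xp}$ is $\Gamma\cap G_x$.
\end{proof}

\section{Main result}

In this section we prove that an ideal with four generators whose general plane section fails the WLP is conical. The first step is a reduction to $\pp^3$.

\begin{lem}\label{red}
Let $n\ge4$ and let $I\subset S$ have height at least $3$. If the restriction of $I$ to a general $\pp^3\subseteq\pp^{n-1}$ is conical, then $I$ is conical.
\end{lem}
\begin{proof}
A general $\pp^3$ meets $V(I)$ in exactly one point. So $V(I)$ has exactly one component of codimension $3$, and this component is linear. Choose coordinates $(x,y)$, with $x=(x_1,x_2,x_3)$, in which it is $x=0$. Let $f_i(x,y)$ be generators of $I$.

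A general $\pp^3$ is parametrized by $(x,w)\mapsto(x,Bx+wv)$, for a general matrix $B$ and a general vector $v$. The restricted ideal vanishes at the point $x=0$, so it is generated by forms in $x$. Setting $w=0$, we see that it is generated by the $f_i(x,Bx)$. Fix a general $B$, change coordinates so that $B=0$, and let $J\subset R$ be generated by the $f_i(x,0)$. Then $f_i(x,v)\in J$ for a general $v$. Therefore all the coefficients of $f_i$, as a polynomial in $y$, lie in $J$, and $I\subseteq JS$. Since $I$ maps onto $JS/(y)JS=J$, Nakayama's lemma gives $I=JS$.
\end{proof}

Next we attach a sheaf to the ideal.

\begin{prp}\label{sheaf}
Let $n=4$, and let $I=(f_1,\dots,f_4)$ have height at least $3$, with $\deg f_i=d_i$. Suppose that $A_I$ fails the WLP. Set $d=(d_1+\dots+d_4)/3$ and define $E$ by
$$0\to\oo_{\pp^3}(-d)\xrightarrow{(f_i)}\bigoplus\oo_{\pp^3}(d_i-d)\to E\to0.$$
Then
\begin{itemize}
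\item[1)] $E$ is extremal, and $I$ is the third Fitting ideal of $H^0_*(E)$;
\item[2)] $E\not\cong E^*$;
\item[3)] an injective map $\oo^3\to E(1)$ has rank at least $2$ at every point.
\end{itemize}
\end{prp}
\begin{proof}
1) The sheaf $E$ has homological dimension at most $1$ and is locally free outside the finite set $V(I)$, so it is reflexive. Its restriction to a general plane $H$ is the dual of the bundle in Proposition \ref{bk}. Hence $E$ is extremal. The module $H^0_*(E)$ is presented by the column $(f_i)$, which gives the Fitting ideal.

2) Up to shifts, $H^1_*(E^*|_H)$ is $A_I$ and, by Serre duality, $H^1_*(E|_H)$ is the graded $k$-dual of $A_I$. If $E\cong E^*$, then $A_I$ is Gorenstein. But the ideal of $A_I$ in the coordinate ring of $H$ has exactly four minimal generators, because complete intersections of codimension $3$ have the WLP \cite{HMNW}. This contradicts Kunz's theorem that almost complete intersections are not Gorenstein \cite{Ku}.

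3) By Remark \ref{stab}, $H^0(E)=0$, so $d_i-d+1\le0$ for all $i$. The given map therefore lifts to a map $\oo^3\to\bigoplus\oo(d_i-d+1)$ whose matrix is constant, of rank $3$. Each fibre of $E(1)$ is the quotient of the fibre of this direct sum by a subspace of dimension at most $1$.
\end{proof}

The main theorem depends on the following description of extremal sheaves, which will be proved in Section $3$.

\medskip
\noindent CLAIM: {\em Every extremal sheaf $E$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(a)] $E\cong E^*$.
\item[(b)] There is a point $P$ such that $g^*E\cong E$ for every projective transformation $g$ which maps each line through $P$ to itself.
\item[(c)] There is an injective map $\oo^3\to E(1)$ which has rank $1$ at the general point of some plane.
\end{itemize}}
\medskip

\begin{thm}\label{MT}
Let $I\subset k[x_1,\dots,x_n]$ be an ideal of height at least $3$, generated by four forms. If $I$ is not conical, then its general plane section has the Weak Lefschetz Property.
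\end{thm}
\begin{proof}
Suppose that $A_I$ fails the WLP. We must show that $I$ is conical. This is obvious for $n=3$, and by Lemma \ref{red} we may assume $n=4$.

The sheaf $E$ of Proposition \ref{sheaf} is extremal and satisfies neither (a) nor (c). So it satisfies (b), say with $P=[0:0:0:1]$. Taking Fitting ideals, we see that $I$ is invariant under all the substitutions
$$x_4\mapsto cx_4+\ell(x_1,x_2,x_3),\qquad c\in k^*,\ \ell\in R_1.$$
In particular $I$ is homogeneous with respect to the degree in $x_4$. So it has a minimal system of generators, at most four in number, of the form $x_4^{a_i}h_i$ with $h_i\in R$.

The same substitutions act transitively on the planes which miss $P$. Hence $S/(I+(x_4))\cong A_I$. This algebra is not a complete intersection, by \cite{HMNW}, so its ideal in $R$ needs four generators. Therefore all the $a_i$ are zero, and $I$ is conical.
\end{proof}

\begin{cor}\label{reduced}
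Let $X\subset\pp^{n-1}$, $n\ge4$, be defined by an almost complete intersection ideal of codimension $3$. The general Artinian reduction of $X$ fails the WLP if and only if, in suitable coordinates, $I_X=JS$ for an Artinian ideal $J\subset R$ such that $R/J$ fails the WLP.

In particular, the WLP holds if $X$ is reduced, or if it is a local complete intersection at one point, or if its support is not a linear space.
\end{cor}
\begin{proof}
The general Artinian reduction of $S/JS$ is $R/J$, so the equivalence follows from Theorem \ref{MT}. If $I_X=JS$, then $X$ is supported on a linear space and its ideal needs four generators at every point, including the generic one.
\end{proof}

Since Theorem \ref{MT} does not require $I$ to be perfect of height $3$, it also has consequences for Artinian algebras. The WLP for complete intersections of height $4$ is an open problem (see \cite{BMMN}), which we do not settle. We do obtain it for their general hyperplane sections, because an ideal of height $4$ is never conical.

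\begin{cor}
For every Artinian complete intersection $A$ of codimension $4$ and a general linear form $\ell$, the algebra $A/\ell A$ has the WLP.
\end{cor}

In three variables, the WLP is restored by every nontrivial perturbation of the following kind.

\begin{cor}
Let $J=(g_1,\dots,g_4)\subset R$ be Artinian, with $\deg g_i\ge2$. Let $h_i$ be forms of degree $\deg g_i-1$, not all in $J$. Then $R/(g_1+\ell h_1,\dots,g_4+\ell h_4)$ has the WLP for a general linear form $\ell$.
\end{cor}
\begin{proof}
This algebra is the general plane section of $I=(g_i+x_4h_i)\subset R[x_4]$, an ideal of height $3$ which vanishes at $[0:0:0:1]$. If $I$ were conical, it would be generated by elements of $R$. Then $I=JR[x_4]$, and all the $h_i$ would lie in $J$.
\end{proof}

We end the section with two examples concerning the hypotheses of Theorem \ref{MT}.

\begin{exm}
Four generators cannot be replaced by five (examples of this kind are studied in \cite{GS}). For general quartics $g_1,g_2\in R$, the ideal
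$$(x_4,g_1,g_2)\cap(x_1,x_2,x_3)=(x_1x_4,x_2x_4,x_3x_4,g_1,g_2)$$
defines $17$ reduced points of $\pp^3$ with $h$-vector $(1,3,3,4,3,2,1)$. A Lefschetz element would be surjective from degree $1$ to degree $2$, hence from degree $2$ to degree $3$, which is impossible.
\end{exm}

\begin{exm}\label{isog}
The conical exceptions are not all monomial. Let $C=V(c)\subset\pp^2$ be a smooth cubic with a flex as origin. Let $\phi:C\to C'$ be an isogeny of odd degree $a\ge3$ onto another such cubic. The elements of $\ker\phi$ sum to zero, so $\phi^*\oo_{C'}(1)\cong\oo_C(a)$. Thus $\phi$ is given by forms $p_1,p_2,p_3$ of degree $a$ with no common zero on $C$. The Artinian algebra $A=R/(c,p_1,p_2,p_3)$ has dimension $3a-3$ both in degree $a-1$ and in degree $a$.

A general line $V(\ell)$ meets $C$ in three points with sum zero, so their images under $\phi$ are collinear. Hence a nonzero linear combination of the $p_i$ lies in $(c,\ell)$, and $(A/\ell A)_a\ne0$. So $A$ fails the WLP. For $a\ge5$ the only cubic in the ideal is $c$, so the ideal is not monomial in any coordinates.
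\end{exm}

\section{Proof of the claim}

Let $E$ be an extremal sheaf. Let $F=\{(x,L)\mid x\in L\}\subset\pp^3\times G$, with projections $\pi:F\to\pp^3$ and $q:F\to G$. Let $U\subset G$ be a dense open set of lines which miss the singular points of $E$ and on which $E$ has splitting type $(1,0,-1)$. Over $q^{-1}(U)$ there are subbundles
$$\cl_1\subset\cl_2\subset\pi^*E,$$
which restrict to $\oo_L(1)\subset\oo_L(1)\oplus\oo_L$ on each line $L\in U$.

Let $\mathcal T$ be the relative tangent bundle of $\pi$. Its fibre at $(x,L)$ is $\Hom(\widehat L/\widehat x,V/\widehat L)$, so $\mathcal T|_L\cong(V/\widehat L)\otimes\oo_L(-1)$. We call the local sections of $\mathcal T$ {\em vertical fields}. They act as $K$-linear derivations on $\pi^*E$, and induce $\oo$-linear maps $\mathcal T\otimes\cl_i\to\pi^*E/\cl_i$.

For $i=1$ this map has the form $\oo_L^2\to\oo_L\oplus\oo_L(-1)$ on each line, so it takes values in $\cl_2/\cl_1$. Thus we get maps
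$$\gamma_1:\mathcal T\otimes\cl_1\to\cl_2/\cl_1,\qquad
\gamma_2:\mathcal T\otimes\cl_2/\cl_1\to\pi^*E/\cl_2.$$
By degrees, the restriction of each $\gamma_i$ to a line $L$ is given by a linear form on $V/\widehat L$ which does not depend on $x\in L$. If $\gamma_i$ were identically zero, $\cl_i$ would be constant on the general fibre of $\pi$. It would then come from a saturated subsheaf of $E$ with $c_1=1$, contradicting semistability. After shrinking $U$, we may assume that both linear forms are nonzero for every $L\in U$. Let $\Pi(L)\supset L$ be the plane corresponding to the kernel of the first one.

Let $\sigma_x:G_x\cap U\to\pp(E_x)$ send $L$ to the fibre of $\cl_1$ at $(x,L)$. We have shown the following two properties.
\begin{itemize}
\item[(P1)] At {\em every} point of $q^{-1}(U)$, if $s$ is a local generator of $\cl_1$ and $D$ is a general vertical field, then $s,Ds,D^2s$ is a local basis of $\pi^*E$.
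\item[(P2)] The differential of $\sigma_x$ at $L$ has rank $1$. Its kernel is the tangent direction to the pencil of lines through $x$ in $\Pi(L)$.
\end{itemize}

First we show that $E$ is determined by the generic fibre of $\cl_1$.

\begin{lem}\label{rig}
Let $E$ and $E'$ be extremal sheaves, with corresponding subbundles $\cl_1$ and $\cl_1'$. Let $\varphi:E_K\to E'_K$ be a $K$-linear isomorphism of the generic fibres whose pullback to $F$ carries $\cl_1$ to $\cl_1'$ generically. Then $E\cong E'$.
\end{lem}
\begin{proof}
We may use the same set $U$ for both sheaves. Let $Y\subset\pp^3$ be an irreducible surface, with local equation $h\in K$. Every line meets $Y$, so the generic point of $\pi^{-1}(Y)$ lies in $q^{-1}(U)$. Its local ring is a discrete valuation ring with uniformizer $h$.

Let $s$ generate $\cl_1$ at this point. Then $\varphi(s)=h^{m_Y}s'$, for an integer $m_Y$ and a generator $s'$ of $\cl_1'$. A vertical field $D$ commutes with $\varphi$ and kills $h$, so $\varphi(D^is)=h^{m_Y}D^is'$. By (P1), $h^{-m_Y}\varphi$ maps a basis to a basis. Since its matrix in local frames of $E$ and $E'$ has entries in $K$, it is an isomorphism at the generic point of $Y$.

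Thus $\varphi$ identifies $E$ with $E'(-\sum m_YY)$ outside codimension $2$, hence everywhere by reflexivity. The twist has degree zero because $c_1(E)=c_1(E')$.
\end{proof}

By (P2) and (P1), the image of $\sigma_\xi$ is a curve which is not a line. Consider the algebraic closure of the function field of this curve in $\overline K(G_\xi)$. By the L\"uroth--Gordan theorem, a subfield of transcendence degree $1$ of a rational function field is rational, so this closure is $\overline K(t)$ for some $t$. It is stable under $\operatorname{Gal}(\overline K/K)$, because $\sigma_\xi$ is defined over $K$. We get a factorization
$$\sigma_\xi=\psi\circ t,$$
where $t:G_\xi\dashrightarrow\pp^1$ has irreducible general fibre and $\psi:\pp^1\to\pp(E_\xi)$ is given by a base point free net of some degree $e\ge2$. There is a factorization $\sigma_x=\psi_x\circ t_x$ of the same kind for a general closed point $x$.

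Since $\psi$ is finite, $t$ is a morphism on $G_\xi\cap U$. In local coordinates $s=\psi(t)$ generates $\cl_1$, and
\begin{equation}\label{chain}
s\wedge Ds\wedge D^2s=(Dt)^3\,(\psi\wedge\psi'\wedge\psi'')(t).
\end{equation}
Therefore (P1) implies a third property.
\begin{itemize}
\item[(P3)] For $x=\xi$, and for a general closed point $x$, the set $t_x(G_x\cap U)$ contains no zero of the Wronskian of $\psi_x$.
\end{itemize}

\begin{prp}\label{conic}
If $e=2$, then $E$ satisfies {\rm(a)}.
\end{prp}
\begin{proof}
The image of $\sigma_\xi$ is a smooth conic defined over $K$, and its tangent line at $\cl_1$ is $\cl_2$. Its polarity $E_K\to E_K^*$ thus carries $\cl_1$ to the annihilator of $\cl_2$, which is the first subbundle attached to $E^*$. Apply Lemma \ref{rig}.
\end{proof}

\begin{prp}\label{dich}
If $e\ge3$, then either the fibres of $t$ form a pencil of lines in $G_\xi$, or $t$ can be chosen in $k(G)$.
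\end{prp}
\begin{proof}
By Lemma \ref{wr} we may choose $t$ so that $0$ and $\infty$ are zeros of the Wronskian of $\psi$. By (P3), the divisor of $t$ on $G_\xi$ misses $U$. A subvariety of $G$ of dimension at most $2$ meets $G_\xi$ in a finite set. So each component $C$ of $\operatorname{div}(t)$ is a component of $\Gamma\cap G_\xi$, for some irreducible hypersurface $\Gamma\subseteq G\setminus U$. The curve $\Gamma\cap G_\xi$ is reduced, being the geometric generic fibre of $q^{-1}(\Gamma)\to\pp^3$.

We check that $\Gamma$ satisfies the hypothesis of Lemma \ref{cay}. The rational map $L\mapsto\Pi(L)$ is defined at the generic point of $\Gamma$. Hence the spaces $\Hom(\widehat L/\widehat x,\widehat{\Pi(L)}/\widehat L)$ form a line subbundle of $\mathcal T$ near the generic point of $q^{-1}(\Gamma)$. Let $D_0$ be a local generator. By (P2), $D_0t=0$. At the generic point of $C$ write $t=uh^m$, where $h$ is a local equation of $\Gamma$, $u$ is a unit and $m\ne0$. Then
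$$D_0h=-\frac{D_0u}{mu}\,h,$$
so $D_0$ is tangent to $q^{-1}(\Gamma)$. For a general $L\in\Gamma$, the space $T_L\Gamma$ therefore contains $\Hom(\widehat L/\widehat x,\widehat{\Pi(L)}/\widehat L)$ for a general $x\in L$. These subspaces span $\Hom(\widehat L,\widehat{\Pi(L)}/\widehat L)$, as required.

By Lemma \ref{cay}, we can now write
$$\operatorname{div}(t)=\Delta|_{G_\xi}+\sum_\Pi m_\Pi[\Pi].$$
Here $\Delta$ is a divisor on $G$, and $\Pi$ runs over the planes through $\xi$ of a reduced, possibly empty, curve $\Lambda\subset\check\pp^3$. The symbol $[\Pi]$ denotes the line of $G_\xi$ formed by the lines through $\xi$ in $\Pi$.

Suppose that $m_\Pi$ depends only on the component of $\Lambda$ containing $\Pi$. Then $\operatorname{div}(t)$ is the restriction of a divisor on $G$. That divisor has degree zero, so it is principal. Hence $t\in k(G)$, after multiplication by an element of $\overline K^*$.

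Otherwise $m_{\Pi_1}\ne m_{\Pi_2}$ for two planes of the same component. By Lemma \ref{mon}, some $\tau\in\operatorname{Gal}(\overline K/K)$ exchanges them and fixes the others. If $l_i$ is an equation of $[\Pi_i]$, then $\tau(t)/t$ is a constant times a nonzero power of $l_1/l_2$. The field $\overline K(t)$ is Galois stable and algebraically closed in $\overline K(G_\xi)$, so it contains $l_1/l_2$. Since $\overline K(l_1/l_2)$ is also algebraically closed in $\overline K(G_\xi)$, the two fields coincide. So the fibres of $t$ form a pencil of lines.
\end{proof}

\begin{prp}\label{lines}
If the fibres of $t$ form a pencil of lines, then $E$ satisfies {\rm(b)}.
\end{prp}
\begin{proof}
For a general $x$, let $B_x\in G_x$ be the base point of the pencil. By (P2), $\Pi(L)$ is the span of $L$ and $B_x$ for a general $(x,L)\in F$. If $x,x'$ are general, then $B_x$ and $B_{x'}$ both lie in $\Pi(\overline{xx'})$, so they meet. The lines $B_x$ do not all lie in one plane. Hence they all pass through one point $P$, and
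$$\sigma_x(L)=\psi_x(\langle L,P\rangle),$$
where we regard $\psi_x$ as a map on the pencil $B^\vee$ of planes containing $B=\overline{xP}$.

Let $\Sigma$ be the set of planes through $P$ which contain no line of $U$. It is a proper closed subset of the net of planes through $P$. Let $\Pi$ be a plane through $P$ which is not in $\Sigma$. Then only finitely many points $x\in\Pi$ lie on no line of $U$ contained in $\Pi$. As $\Pi$ varies, these points fill a set of dimension at most $2$. So, for a general $x$, every plane of $B^\vee\setminus\Sigma$ belongs to $t_x(G_x\cap U)$. By (P3), the zeros of the Wronskian of $\psi_x$ lie in $B^\vee\cap\Sigma$.

This set is finite and depends only on $B$. Hence, as $x$ moves on a general line $B$ through $P$, there are finitely many possible Wronskians. By Lemma \ref{wr}, the net on $B^\vee$ which defines $\psi_x$ does not vary with $x$.

Now let $g$ be as in (b). For a general $x$, the points $x$ and $gx$ lie on the same line $B$. So there is a unique projective isomorphism $\varphi_x:\pp(E_x)\to\pp(E_{gx})$ with $\varphi_x\circ\psi_x=\psi_{gx}$. By uniqueness it depends rationally on $x$, so it comes from a $K$-linear isomorphism $E_K\to(g^*E)_K$. Since $\langle gL,P\rangle=\langle L,P\rangle$, we have $\varphi_x(\sigma_x(L))=\sigma_{gx}(gL)$. Lemma \ref{rig} gives $E\cong g^*E$.
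\end{proof}

In view of Propositions \ref{conic}, \ref{dich} and \ref{lines}, the next result completes the proof of the claim.

\begin{prp}
Suppose that $t=\rho\in k(G)$ and that its general fibre in $G_\xi$ is not a line. Then $E$ satisfies {\rm(c)}.
\end{prp}
\begin{proof}
Since $\sigma_\xi$ and $\rho$ are defined over $K$, so is $\psi$. From now on $t$ denotes the coordinate on $\pp^1$. Clearing denominators, we represent $\psi$ by
$$s(x,t)=\sum_{i=0}^e v_i(x)t^i,\qquad v_i\in H^0(E(m)),$$
where the $v_i$ do not all vanish on a surface. By Remark \ref{stab}, $m\ge1$. As $\psi$ has no base points, $s$ vanishes on no divisor of $\pp^3\times\mathbb A^1$. So, for a general $t\in k$, the zero locus $Z_t$ of $s_t:=s(\cdot,t)$ has dimension at most $1$. The closure $\Gamma_t\subset G$ of $\rho^{-1}(t)$ is irreducible, because its intersection with a general $G_x$ is.

Let $t$ and $L\in\Gamma_t$ be general. Then $s_t|_L$ is a nonzero section of $\cl_1(m)|_L\cong\oo_L(m+1)$, so $L$ meets $Z_t$. It follows that $\Gamma_t$ is the set of lines meeting an irreducible curve $Y_t\subseteq Z_t$. By the hypothesis, $Y_t$ is not a line. A general line $L$ through a general point $p\in Y_t$ meets $Z_t$ only at $p$, so all the $m+1$ zeros of $s_t|_L$ are at $p$. Thus
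\begin{equation}\label{ord}
s_t\text{ vanishes to order }m+1\text{ at a general point of }Y_t.
\end{equation}

The curves $Y_t$ sweep out an irreducible surface $H$. A general line $L$ meets $H$ in $\deg H$ distinct points, each lying on some $Y_t$ with $t$ general. Then $L\in\Gamma_t$, so $t=\rho(L)$. Since $L$ meets $Y_{\rho(L)}$ only once, $H$ is a plane, say $H=V(w)$.

Consider the nonzero form
$$W_t=s\wedge\partial_ts\wedge\partial_t^2s\in H^0(\oo_{\pp^3}(3m)).$$
With $p$ and $L$ as above, the section $s(x,\rho)$ generates $\cl_1(m)$ at $(x,L)$ for every $x\in L\setminus\{p\}$. By (P1) and (\ref{chain}), $W_t|_L$ vanishes only at $p$. So $W_t$ has multiplicity $3m$ at $p$. The points where a form has multiplicity equal to its degree make up a linear space. Here that space contains $Y_t$, hence its span $H$. Therefore
$$W_t=c(t)\,w^{3m},\qquad c\in k[t].$$

Thus the Wronskian of $\psi_x$ does not depend on $x$. By Lemma \ref{wr}, neither does the net. Let $b=(b_1,b_2,b_3)$ be a basis of this net, with $b_j\in k[t]$. Then $s(x,t)=u(x)\,b(t)$ for a map $u:\oo^3\to E(m)$. This map is injective because $W_t\ne0$, and it does not vanish identically on $H$ by the choice of the $v_i$.

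Finally, let $\mathcal Y\subset H\times\mathbb A^1$ be the prime divisor whose general fibre over $\mathbb A^1$ is $Y_t$. At a general point it is transverse to the slice $H\times\{t\}$. By (\ref{ord}), the restriction of $s$ to $H\times\mathbb A^1$ vanishes to order at least $m+1$ along $\mathcal Y$. Differentiating with respect to $t$, we obtain
$$u(p)\,b^{(i)}(t)=0\qquad\text{for }0\le i\le m,$$
at a general point $(p,t)\in\mathcal Y$. There the vectors $b(t),b'(t),b''(t)$ are independent, while $u(p)\ne0$. Hence $m=1$ and $u(p)$ has rank $1$, which is condition (c).
\end{proof}

\begin{thebibliography}{HMNW}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\em Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BMMN]{BMMN} M.~Boij, J.~Migliore, R.M.~Mir\'o-Roig, U.~Nagel, {\em On the Weak Lefschetz Property for height four equigenerated complete intersections}, arXiv:2212.09890.

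\bibitem[BZ]{BZ} M.~Boij, F.~Zanello, {\em Level algebras with bad properties}, Proc. Amer. Math. Soc. 135 (2007), 2713--2722.

\bibitem[BV]{BV} M.D.~Booth, A.~Vraciu, {\em A family of matrices detecting the weak Lefschetz property for monomial almost complete intersections in three variables}, arXiv:2612.00554.

\bibitem[BK]{BK} H.~Brenner, A.~Kaid, {\em Syzygy bundles on $\pp^2$ and the Weak Lefschetz Property}, Illinois J. Math. 51 (2007), 1299--1308.

\bibitem[CN1]{CN1} D.~Cook II, U.~Nagel, {\em Hyperplane sections and the subtlety of the Lefschetz properties}, arXiv:1012.2601.

\bibitem[CN2]{CN2} D.~Cook II, U.~Nagel, {\em Enumerations of lozenge tilings, lattice paths, and perfect matchings and the weak Lefschetz property}, arXiv:1305.1314.

\bibitem[EHV]{EHV} L.~Ein, R.~Hartshorne, H.~Vogelaar, {\em Restriction theorems for stable rank $3$ vector bundles on $\pp^n$}, Math. Ann. 259 (1982), 541--569.

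\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, {\em Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

\bibitem[GKZ]{GKZ} I.M.~Gelfand, M.M.~Kapranov, A.V.~Zelevinsky, {\em Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GS]{GS} S.~Grate, H.~Schenck, {\em Betti tables forcing failure of the Weak Lefschetz Property}, arXiv:2307.13126.

\bibitem[HMNW]{HMNW} T.~Harima, J.~Migliore, U.~Nagel, J.~Watanabe, {\em The Weak and Strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262 (2003), 99--126.

\bibitem[Ku]{Ku} E.~Kunz, {\em Almost complete intersections are not Gorenstein rings}, J. Algebra 28 (1974), 111--115.

\bibitem[MM]{MM} J.~Migliore, R.M.~Mir\'o-Roig, {\em Ideals of general forms and the ubiquity of the Weak Lefschetz property}, arXiv:math/0205133.

\bibitem[MMN]{MMN} J.~Migliore, R.M.~Mir\'o-Roig, U.~Nagel, {\em Monomial ideals, almost complete intersections and the Weak Lefschetz Property}, Trans. Amer. Math. Soc. 363 (2011), 229--257.

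\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, {\em Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[RZ]{RZ} A.~Ragusa, G.~Zappal\`a, {\em On the Weak Lefschetz Property for Hilbert functions of almost complete intersections}, arXiv:1003.4106.

\end{thebibliography}

\end{document}
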